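\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\CM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[Spectral inequalities under integral curvature bounds]{Uniform spectral inequality for the Laplacian on manifolds with integral curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

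\begin{abstract}
We consider complete $d$-dimensional Riemannian manifolds whose sectional curvature is bounded in a local $L^p$ sense. For $p>\max\{d/2,\,2(d-2)/3\}$ we prove that a set supports a spectral inequality if and only if it is thick, with a constant that does not depend on the injectivity radius. The sufficiency of thickness for $p=\infty$ is due to Deleporte, Lagac\'e and Rouveyrol. No uniform constant exists for $p\le d/2$ or for $p<2(d-3)/3$. The range of exponents is therefore optimal for $d\le 8$, and within $2/3$ of the optimal one in every dimension. The main step is a propagation of smallness estimate for metrics below Lipschitz regularity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral inequality under integral curvature bounds}

Let $(M,g)$ be a smooth complete Riemannian manifold of dimension $d\ge2$, without boundary, and let $\Pi_\Lambda$ be the spectral projector of $\sqrt{-\Delta_g}$ on $[0,\Lambda]$. Since the work of Lebeau and Robbiano \cite{LR}, a standard route to the control of the heat equation is to bound functions in the range of $\Pi_\Lambda$ by their restrictions to the control set.

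\begin{definition}
A measurable set $\omega\subset M$ \emph{supports a spectral inequality} with constant $C_{\rm spec}$ if
\begin{equation}\label{spec}\tag{Spec}
\|u\|_{L^2(M)}\le e^{C_{\rm spec}(\Lambda+1)}\|u\|_{L^2(\omega)}\qquad\text{for all }\Lambda>0,\ u\in\Ran\Pi_\Lambda .
\end{equation}
It is \emph{$(R,\eps)$-thick} if $\vol(\omega\cap B_x(R))\ge\eps\vol B_x(R)$ for every geodesic ball $B_x(R)$, and \emph{thick} if this holds for some $R>0$ and $\eps\in(0,1)$.
\end{definition}

These properties are equivalent in $\R^d$ \cite{EV,WWZZ}, and thickness is necessary whenever the Ricci curvature is bounded below \cite{DR}. Deleporte, Lagac\'e and Rouveyrol \cite{DLR} proved that thickness is sufficient when the sectional curvature satisfies $|K|\le\kappa$, with $C_{\rm spec}$ depending only on $d,\kappa,R,\eps$. They ask for the largest class of manifolds on which the equivalence holds. We show that no pointwise curvature bound is needed, and we determine almost exactly how much integrability is.

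\begin{definition}
Let $|K|(y)$ be the largest modulus of a sectional curvature at $y$. For $1\le p<\infty$, $\CM_p(d,\kappa)$ is the class of complete $d$-dimensional manifolds such that
\begin{equation}\label{class}
\frac{r^d}{\vol B_x(r)}\int_{B_x(r)}|K|^p\le\kappa^p\qquad\text{for all }x\in M,\ 0<r\le1 .
\end{equation}
\end{definition}

These classes grow as $p$ decreases, and each contains all complete manifolds with $|K|\le\kappa$, however collapsed. If $\vol B_x(r)\ge vr^d$ for $r\le1$, then \eqref{class} follows from $\int_{B_x(1)}|K|^p\le v\kappa^p$. Put
\[
p_d=\max\Big\{\frac d2,\ \frac{2(d-2)}3\Big\},
\]
so that $p_d=d/2$ exactly when $d\le8$.

\begin{theorem}\label{main}
Let $d\ge2$, $p>p_d$, $\kappa\ge0$ and $R>0$. There is $C=C(d,p,\kappa,R)$ such that every $(R,\eps)$-thick subset of every $M\in\CM_p(d,\kappa)$ satisfies \eqref{spec} with $C_{\rm spec}=C/\eps$. Conversely, a subset of such a manifold that satisfies \eqref{spec} is thick.
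\end{theorem}

The restriction $p>d/2$ is dictated by scaling. In high dimension there is a second obstruction, and the factor $2/3$ cannot be lowered.

\begin{theorem}\label{sharp}
Suppose that $1\le p\le d/2$ or $1\le p<2(d-3)/3$. There are $\kappa,R,\eps$ and a sequence of closed manifolds in $\CM_p(d,\kappa)$, with open $(R,\eps)$-thick subsets, whose best constants in \eqref{spec} tend to infinity.
\end{theorem}

For $d\le8$, a uniform spectral inequality thus holds on all the classes $\CM_p(d,\kappa)$ if and only if $p>d/2$. For $d\ge9$ the two theorems leave an interval of exponents of length at most $2/3$, which we do not decide.

\subsection{Applications to observability and control}

By the Lebeau--Robbiano method, in the form given in \cite{LMil}, Theorem \ref{main} implies that the heat equation on $M\in\CM_p(d,\kappa)$ is null-controllable from any $(R,\eps)$-thick set in any time $T$. The cost is at most $e^{C(1+1/T)}$, with $C=C(d,p,\kappa,R,\eps)$. The fixed-time estimate of \cite{DLR} also extends.

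\begin{theorem}\label{fixed}
Let $p>p_d$ and $T>0$. There are $C>0$ and $\beta\in(0,1)$, depending only on $d,p,\kappa,R,\eps,T$, such that for every $M\in\CM_p(d,\kappa)$, every $(R,\eps)$-thick $\omega\subset M$ and every $v\in L^2(M)$,
\[
\|e^{T\Delta_g}v\|_{L^2(M)}\le C\|e^{T\Delta_g}v\|_{L^2(\omega)}^{\beta}\|v\|_{L^2(M)}^{1-\beta}.
\]
\end{theorem}

\subsection{Further remarks and comparison with earlier work}

The proofs in \cite{BM,DLR} rest on the propagation of smallness theorem of Logunov and Malinnikova \cite{LM}, which requires Lipschitz coefficients. That theorem has been extended to observation sets of lower dimension, for the Euclidean Laplacian in \cite{FG} and for Lipschitz coefficients in \cite{Grad}. Condition \eqref{class} controls the metric in $W^{2,p}$, hence in the Lipschitz norm when $p>d$. For $p<d$ it gives only the H\"older exponent $2-d/p$, which tends to $0$ as $p\to d/2$. Unique continuation fails for general H\"older coefficients, by the examples of Pli\'s \cite{Pl} and Miller \cite{KMil}.

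Most of this paper is therefore devoted to a substitute for \cite{LM}, Proposition \ref{smallness}, which to our knowledge is new even for open observation sets. Our hypothesis neither implies nor follows from a lower Ricci bound, under which low-frequency estimates were obtained in \cite{RT}.

\subsection{Summary of the proof}

As in \cite{LR,JL,DLR}, we extend $u$ to a harmonic function $w$ on $M\times\R$, and as in \cite{DLR} we remove collapse by passing to local covers. The exponential map is no longer controlled, so in Section \ref{geometry} we construct the covers by a blow-up argument.

In Section \ref{elliptic} we prove a maximum principle for limits of $\tau^{-1}\log|w|$ as $\tau\to\infty$. We slide a family of Carleman weights onto the graph of this function, as in the Alexandrov--Bakelman--Pucci method (see \cite{Sav}). The Carleman estimate forces every contact point into the set where the metric is steep, whose dimension is essentially $d-p$. On the other hand, an uncertainty principle shows that the slopes with a contact point in a given ball of radius $\ell$ occupy a volume of order $\ell^2(\ell^{1/3})^{d-2}$, apart from slopes accounted for by still steeper parts of the metric. These facts are incompatible when $d-p<2+(d-2)/3$. The condition $p>d/2$ lets us sum over the degrees of steepness. An iteration on cubes in the manner of \cite{LM} then gives propagation of smallness.

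Theorems \ref{main} and \ref{fixed} are proved in Section \ref{proofs}, and Theorem \ref{sharp} in Section \ref{examples}. Until the end of Section \ref{proofs} we assume, as we may, that $p_d<p<d$.

\section{Geometric preliminaries}\label{geometry}

\subsection{Averages on local covers}

Euclidean balls are written $B(z,r)$, with $B(r)=B(0,r)$. The first lemma is a version of the preimage count in \cite{DLR}.

\begin{lemma}\label{count}
Let $\pi:B(4r)\to M$ be a local diffeomorphism with $\pi(0)=x$ and $\frac12I\le\pi^*g\le2I$. Then the image of $\pi$ contains $B_x(2r)$, and for measurable $F\ge0$,
\[
C^{-1}\fint_{B(r/2)}F\circ\pi\le\fint_{B_x(r)}F\le C\fint_{B(4r)}F\circ\pi,\qquad C=C(d).
\]
\end{lemma}

\begin{proof}
A path of length less than $2r$ lifts, from any preimage of its origin in $B(r/2)$, to a path of Euclidean length less than $3r$. This gives the first claim. Let $N$ be the largest number of preimages in $B(r/2)$ of a point of $B_x(r)$. Distinct lifts of a path have distinct endpoints, so every point of $B_x(r)$ has at least $N$ preimages in $B(4r)$. Since $\pi(B(r/2))\subset B_x(r)$, integration against the volume of $\pi^*g$ gives
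\[
\int_{B(r/2)}F\circ\pi\le N\int_{B_x(r)}F\le\int_{B(4r)}F\circ\pi .
\]
The case $F=1$ shows that $N\vol B_x(r)$ is comparable to $r^d$.
\end{proof}

\subsection{Local covers with good coordinates}

For a symmetric matrix field $A$ on a ball $B$ of radius $r$, set
\[
[A]_B=\|A-I\|_{L^\infty(B)}+r^{2-d/p}\|D^2A\|_{L^p(B)} .
\]
This quantity is scale invariant and decreases when $B$ shrinks. On the unit ball it is equivalent to $\|A-I\|_{W^{2,p}}$. A \emph{$\delta$-cover of radius $r$ at $x$} is a local diffeomorphism $\pi:B(r)\to M$ with $\pi(0)=x$, such that the coordinates are harmonic for $\pi^*g$ and $A=(\pi^*g)^{-1}$ satisfies $[A]_{B(r)}\le\delta$. In such a cover $\Delta_g=\sum A^{ij}\partial_i\partial_j$. Non-injective charts of this kind are used in \cite{PWY}. The next proof is Anderson's argument for the harmonic radius \cite{And}, with a gluing step in place of a lower bound on the injectivity radius.

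\begin{proposition}\label{covers}
For every $\delta>0$ there is $r_0=r_0(d,p,\kappa,\delta)\in(0,1]$ such that every $M\in\CM_p(d,\kappa)$ has a $\delta$-cover of radius $r_0$ at every point.
\end{proposition}

\begin{proof}
We may take $\delta$ small. Let $\rho(x)$ be the supremum of the radii $r\le1$ of $\delta$-covers at $x$. Since $g$ is smooth, $\rho$ is locally bounded away from zero. Suppose that $\rho(x_k)\to0$ for some $x_k\in M_k\in\CM_p(d,\kappa)$. We may assume $\rho>0.9\rho(x_k)$ on $B_{x_k}(2\rho(x_k))$: otherwise we move $x_k$ to a point violating this, and by completeness the process stops. Rescale so that $\rho(x_k)=1$. As $2p>d$, \eqref{class} gives $\sup_y\fint_{B_y(r)}|K|^p\to0$ for each fixed $r$. We pass to subsequences freely and omit $k$.

\emph{Step 1: almost Euclidean covers.} Consider $\delta$-covers of radius $0.9$ at points of $B_{x_k}(2)$. By Lemma \ref{count}, applied on small balls, the curvature of $\tilde g=\pi^*g$ tends to zero in $L^p_{\rm loc}$. In harmonic coordinates,
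\[
\tilde g^{ab}\partial_a\partial_b\tilde g_{ij}=-2\operatorname{Ric}_{ij}+\mathcal Q_{ij}(\tilde g,\partial\tilde g),
\]
with $\mathcal Q$ quadratic in $\partial\tilde g$. The embedding of $W^{2,p}$ in $C^0\cap W^{1,2p}$ is compact. By elliptic regularity, $\tilde g$ therefore converges in $W^{2,p}_{\rm loc}$ to a smooth flat metric. Composing with the exponential map of the limit at $0$, we get local diffeomorphisms from a ball of radius $0.8$ whose pulled-back metrics tend to $I$ in $W^{2,p}$.

\emph{Step 2: transition maps.} Choose $z_0=0,z_1,\dots,z_m\in B(0.7)$ so that the balls $B(z_j,0.75)$ cover $\overline{B(1.3)}$, and put $U_j=B(z_j,0.8)$. Let $\pi_j:U_j\to M_k$ be maps as in Step 1, with $\pi_0(0)=x_k$ and $\pi_j(z_j)=\pi_0(z_j)$.

If $\pi_i(y')=\pi_j(y)$, path lifting gives a unique map $T$ near $y$ with $\pi_i\circ T=\pi_j$ and $T(y)=y'$. It is defined on a ball whose radius depends only on the distances of $y,y'$ to the boundaries of their domains. Since $T$ is a local isometry, the transformation law of the Christoffel symbols shows that it converges in $W^{3,p}$ to a Euclidean isometry.

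After rotating $U_j$ about $z_j$, the transition $T_{j0}$ from $\pi_0$ to $\pi_j$ that fixes $z_j$ tends to the identity. Continuing it along segments, in finitely many steps, we extend it to any given compact convex subset of $U_0\cap U_j$, where it still tends to the identity. Every $U_j$ contains $0$. Define $T_{ij}=T_{i0}\circ T_{j0}^{-1}$ near $0$, and extend it in the same way to compact convex subsets of $U_i\cap U_j$. For large $k$ we have, on given compact subsets of the double and triple intersections,
\[
\pi_i\circ T_{ij}=\pi_j,\qquad T_{li}\circ T_{ij}=T_{lj}.
\]
The second identity holds near $0$ and propagates by uniqueness of lifts.

\emph{Step 3: gluing.} Take $0\le\chi_i\in C_c^\infty(U_i)$, positive on $\overline{B(z_i,0.77)}$, and define on $B(z_j,0.77)$
\[
F_j=\frac{\sum_i(\chi_i\circ T_{ij})\,T_{ij}}{\sum_i\chi_i\circ T_{ij}} .
\]
Then $F_j\to\mathrm{id}$ in $W^{3,p}$, and $F_i\circ T_{ij}=F_j$. So the maps $\pi_j\circ F_j^{-1}$ on $B(z_j,0.75)$ agree on overlaps. They define a local diffeomorphism $B(1.3)\to M_k$ whose pulled-back metric tends to $I$ in $W^{2,p}$.

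Since $W^{2,p}$ is an algebra, the harmonic functions with the same boundary values as the coordinates tend to the coordinates in $W^{3,p}$. Using them as new coordinates, and making a translation of size $o(1)$, we obtain a $\delta$-cover of radius $1.2$ at $x_k$. This contradicts $\rho(x_k)=1$.
\end{proof}

Lemma \ref{count} with $F=\mathbf 1_{B_x(r/2)}$ now gives volume doubling for all $r$ below a uniform radius. In a length space this extends to larger radii by the usual covering argument, so
\begin{equation}\label{doubling}
\vol B_x(R)\le C(d,p,\kappa,r,R)\vol B_x(r)\qquad(0<r<R).
\end{equation}
In particular, $B_x(R)$ is covered by a bounded number of balls of radius $r$ centred in it. Also, by Fubini's theorem, $\int_M\fint_{B_x(R)}F\,dx\le C\int_MF$ for $F\ge0$.

\section{Elliptic tools}\label{elliptic}

\subsection{Logarithmic limits of solutions}

Write $L_A=\sum_{i,j\le d}A^{ij}(x)\partial_i\partial_j+\partial_s^2$, with $A$ smooth, real and symmetric. It is useful to complexify $s$. Put $n=d+2$, $X=(x,s,s')\in\R^n$ and $z=s+is'$. A solution of $L_Aw=0$ that is holomorphic in $z$ also solves the elliptic equation $(L_A+\partial_s^2+\partial_{s'}^2)w=0$. The usual interior estimates \cite[Chapter 9]{GT} therefore apply to it in $\R^n$, uniformly for $A$ near $I$ in $W^{2,p}$.

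Suppose that $A_k\to I$ in $W^{2,p}$ and $\tau_k\to\infty$. Let $w_k$ be solutions of $L_{A_k}w_k=0$ on a fixed open set, such that the functions $\psi_k=\tau_k^{-1}\log|w_k|$ are uniformly bounded above. Their \emph{logarithmic limit} is the upper semicontinuous function
\[
\psi(X)=\limsup_{k\to\infty,\ X'\to X}\psi_k(X').
\]
We use this term for open sets of $\R^{d+1}$ and of $\R^n$. In the second case the $w_k$ are required to be holomorphic in $z$.

Call a smooth function $\phi$ \emph{pseudoconcave} at a point if $\nabla_{x,s}\phi\ne0$ and $D^2_{x,s}\phi$ has negative trace on every $2$-plane of $\R^{d+1}$ containing $\nabla_{x,s}\phi$. This is an open condition on the $2$-jet. It is H\"ormander's condition on the weight $-\phi$ for the Laplacian \cite[Theorem 8.3.1]{Hor}. Thus, on a small ball $\Omega$ about the point and for large $\tau$,
\begin{equation}\label{carleman}
\|e^{-\tau\Phi}L_{A_0}v\|\ge c\,\tau^{3/2}\|e^{-\tau\Phi}v\|,\qquad v\in C_c^\infty(\Omega),
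\end{equation}
uniformly for \emph{constant} matrices $A_0$ near $I$ and weights $\Phi$ near $\phi$ in $C^\infty$. Here $s'$ is a parameter, and unmarked norms of functions are $L^2$ norms.

\begin{proposition}\label{contact}
Let $\psi$ be a logarithmic limit on an open subset of $\R^n$. If $\psi-\phi$ has a finite local maximum at a point where $\phi$ is pseudoconcave, then $|\nabla_x\phi|=|\partial_{s'}\phi|$ at that point.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Contact sets and an uncertainty principle}

Suppose that the point is $0$ and that the conclusion fails. Add a small multiple of $|X|^2$ to $\phi$, and fix a small ball $\Omega$ about $0$, of volume at most $1$, on which \eqref{carleman} holds. Pass to a subsequence realising $\psi(0)$, and multiply each $w_k$ by a constant. We may then assume that $W=\psi_k-\phi$ satisfies
\begin{equation}\label{peak}
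\max_{\overline\Omega}W=0,\qquad W\le-c|X|^2+o(1)\ \text{ on }\overline\Omega .
\end{equation}
We drop the index $k$, which is always taken large. After a cutoff, $A$ is defined on $\R^d$ and $\delta:=\|A-I\|_{W^{2,p}(\R^d)}\to0$.

Fix $\eta_0\in(0,1/4)$ such that $B(4\eta_0)\subset\Omega$ and
\begin{equation}\label{offcone}
|\nu_x|\ne|\nu_{s'}|\qquad\text{whenever }\nu=\nabla\phi(X)+b,\quad |X|+|b|\le2\eta_0 .
\end{equation}
Since $p>p_d$, we can choose $\sigma$ with
\[
d-p<\sigma<\min\{p,(d+4)/3\}.
\]
Put $\gamma=p-\sigma>0$. The coefficients are steep on the closed sets
\[
E_t=\big\{x\in\R^d:\ |A(x)-A(y)|\ge t|x-y|+\sqrt{t/\tau}\ \text{ for some }y\big\}.
\]
We also write $E_t$ for $E_t\times\C$.

\begin{lemma}\label{steep}
Fix $t_0>0$. For large $k$ and all $t\ge t_0$, the set $E_t$ is covered by finitely many balls $B(x_i,r_i)$ with
\[
r_i\ge(\tau t)^{-1/2},\qquad \sum_i(tr_i)^\sigma\le C\delta^pt^{-\gamma}.
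\]
In particular, $E_t$ is empty unless $t\le\tau^{\sigma/(p+\gamma)}$.
\end{lemma}

\begin{proof}
Let $\rho=(\tau t)^{-1/2}$ and let $c_0$ be small. Suppose that $\int_{B(x,r)}|D^2A|^p\le(c_0t)^pr^\sigma$ for all $r\in[\rho,1]$. By the Morrey and Poincar\'e inequalities, $A$ is within $Cc_0t\,r^{1+\beta}$ of an affine function on $B(x,r)$, where $\beta=(\sigma-d+p)/p>0$. Comparing consecutive dyadic radii bounds the slopes of these affine functions by $C(\delta+c_0t)$. Hence $|A(x)-A(y)|<t\max\{|x-y|,\rho\}$ for $|x-y|\le1$, and the same bound is clear for $|x-y|>1$. So $x\notin E_t$.

Every point of $E_t$ is thus the centre of a ball on which the integral bound fails, and Vitali's lemma gives the cover. If the cover is not empty, then $(t/\tau)^{\sigma/2}\le t^{-\gamma}$, which is the last claim.
\end{proof}

Let $h_*=n\tau^{-1}\log\tau$. The \emph{contact set} of a real quadratic polynomial $q$ is
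\[
\CC(q)=\big\{X\in\overline\Omega:\ (W-q)(X)\ge\max_{\overline\Omega}(W-q)-h_*\big\}.
\]
We call $q$ \emph{$\eta$-admissible} if $|X|+|\nabla q(X)|\le\eta$ on $\CC(q)$. Let $\mu_q$ be the probability measure on $\Omega$ with density proportional to $e^{2\tau(W-q)}$, and let $\Cov_q$ be the covariance matrix of $x\in\R^d$ under $\mu_q$.

If $|D^2q|\le\tau$, $|X|\le2\eta_0$ and $|\nabla q(X)|\le1$, the interior estimate on $B(X,1/\tau)$ gives
\begin{equation}\label{mean}
\int_\Omega e^{2\tau(W-q)}\ge c\,\tau^{-n}e^{2\tau(W-q)(X)} .
\end{equation}
Consequently, if $q$ is $2\eta_0$-admissible and $|D^2q|\le\tau$, then
\begin{equation}\label{tail}
\mu_q(\Omega\setminus\CC(q))\le C\tau^{-n}.
\end{equation}

\begin{lemma}\label{uncertainty}
There are $t_0,a_0,c>0$ such that the following holds for large $k$.
\begin{enumerate}
\item[(a)] If $|a|\le a_0$, then $q=\frac{t_0}2|X|^2+a\cdot X$ is $\eta_0$-admissible and $\CC(q)$ meets $E_{t_0}$.
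\item[(b)] Let $t_0\le t\le\tau^{\sigma/p}$. Let $q$ be $2\eta_0$-admissible, with $|D^2q|\le t$ and $\CC(q)\cap E_t=\varnothing$. Then $\Cov_q$ has two eigenvalues larger than $c/(\tau t)$, and
\begin{equation}\label{covariance}
\Cov_q(e,e)\ge\frac c{\tau t}\min_{\CC(q)}\big(A\nabla_x(\phi+q)\cdot e\big)^2\qquad(e\in\R^d).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Localisation.} Let $q$ and $t$ be as in (b), with $t_0$ not yet chosen. Put
\[
\Phi=\phi+q,\qquad V=e^{-\tau\Phi}w,\qquad\rho=(\tau t)^{-1/2},\qquad\theta=t\rho=(\tau\rho)^{-1}.
\]
Both $\rho$ and $\theta$ tend to zero. Take a standard partition $\sum\chi_m^2=1$ with supports of diameter at most $\rho$. Keep the indices for which $\supp\chi_m$ contains a point $X_m\in\CC(q)$, and put $B_m=B(X_m,2\rho)$ and $A_m=A(x_m)$.

Since $x_m\notin E_t$, we have $|A-A_m|\le3\theta$ on $B_m$. Also $|\nabla\Phi|\le C$ there. Interior estimates on balls of radius $1/\tau$ give
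\[
\|e^{-\tau\Phi}D^jw\|_{L^2(\supp\chi_m)}\le C\tau^j\|V\|_{L^2(B_m)}\qquad(j\le2).
\]
Call $m$ \emph{good} if $\|V\|_{L^2(B_m)}\le C'\|\chi_mV\|$, where $C'$ is a large dimensional constant. By bounded overlap and \eqref{tail}, the sum of $\|\chi_mV\|^2$ over good indices is at least $\frac12\|V\|^2_{L^2(\Omega)}$. For good $m$, the equations satisfied by $w$ give
\begin{equation}\label{piece}
\tau^{-2}\|e^{-\tau\Phi}L_{A_m}(\chi_mw)\|+\tau^{-1}\|e^{-\tau\Phi}(\partial_s+i\partial_{s'})(\chi_mw)\|\le C\theta\|\chi_mV\|,
\end{equation}
with $C$ independent of $t_0$.

\emph{Proof of (a).} Admissibility follows from \eqref{peak} if $a_0$ is small. If $\CC(q)$ missed $E_{t_0}$, then \eqref{carleman} and \eqref{piece} would give $c\le C\sqrt{t_0}$. We fix $t_0$ so small that this is false. From now on, constants may depend on $t_0$.

\emph{Proof of (b).} Fix a good $m$, and let $v=\chi_mV/\|\chi_mV\|$ and $\nu=\nabla\Phi(X_m)$. Consider the constant coefficient operators
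\[
\mathcal D=\tau^{-1}\nabla+\nu,\qquad P=A_m\mathcal D_x\cdot\mathcal D_x+\mathcal D_s^2,\qquad P'=\mathcal D_s+i\mathcal D_{s'} .
\]
As $|\nabla\Phi-\nu|\le C\theta$ on $B_m$ and $\|\nabla v\|\le C\tau$, \eqref{piece} gives $\|Pv\|+\|P'v\|\le C\theta$.

Let $y=e\cdot x+\text{const}$. Taking the imaginary part of the symbol of $P$, Plancherel's theorem gives $\|Nv\|\le C/\rho$ for the vector field $N=A_m\nu_x\cdot\nabla_x+\nu_s\partial_s$. Therefore
\[
|A_m\nu_x\cdot e|=2|\operatorname{Re}\langle yv,Nv\rangle|\le C\|yv\|/\rho .
\]
Choose $y$ with zero mean under $\mu_q$, square, and sum over good $m$ with weights $\|\chi_mV\|^2$. This proves \eqref{covariance}.

Now let $|e|=1$ and $G=A_me\cdot\mathcal D_x$, so that $[P,y]=2\tau^{-1}G$. The Fourier multiplier $J=(1-\tau^{-2}\Delta)^{-1}G$ is uniformly bounded, and $[J,y]$ has norm $O(1/\tau)$. Moreover $\|P^*Jv\|\le C\|Pv\|$. Hence
\begin{equation}\label{second}
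2\langle Gv,Jv\rangle=\tau\langle yv,P^*Jv\rangle-\tau\langle Pv,yJv\rangle\le C(\|yv\|/\rho+\theta).
\end{equation}

Let $e_1,\dots,e_d$ be any orthonormal basis of $\R^d$, and let $\zeta=\nu+i\xi$ be the symbol of $\mathcal D$. We claim that
\begin{equation}\label{symbol}
|P(\zeta)|^2+|P'(\zeta)|^2+\sum_{i<d}\frac{|A_me_i\cdot\zeta_x|^2}{1+|\xi|^2}\ge c\qquad(\xi\in\R^n).
\end{equation}
The left side tends to infinity with $|\xi|$. By compactness, it suffices to exclude a zero when $A_m=I$. At a zero, $\zeta_x=\alpha e_d$ with $\alpha^2=-\zeta_s^2=\zeta_{s'}^2$. Taking real parts in $\alpha=\pm\zeta_{s'}$ gives $|\nu_x|=|\nu_{s'}|$, contrary to \eqref{offcone}.

By \eqref{second} and \eqref{symbol}, $\sum_{i<d}\|y_iv\|^2\ge c\rho^2$ whenever $y_i=e_i\cdot x+\text{const}$. Summing over good $m$ gives $\sum_{i<d}\Cov_q(e_i,e_i)\ge c\rho^2$. Take for $e_d$ an eigenvector of the largest eigenvalue to conclude.
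\end{proof}

\subsection{The measure of the contact slopes}

For a positive definite matrix $H$, write $|X|_H^2=HX\cdot X$ and $q_{H,a}=\frac12|X|_H^2+a\cdot X$. We first describe how to \emph{raise the opening} from $H$ to $H'\ge\frac32H$.

Let $E$ be closed, and let $Y$ be a Borel set of vectors $a$ for which $\CC(q_{H,a})$ meets $E$. Choose a maximum point $X_a$ of $W-q_{H,a}$ on $E\cap\overline\Omega$. We take the lexicographically first one, so that all sets below are measurable. Put $a'=a-(H'-H)X_a$. Then
\begin{equation}\label{raise}
q_{H',a'}=q_{H,a}+\tfrac12|X-X_a|^2_{H'-H}+\text{const}.
\end{equation}
The two polynomials have the same gradient at $X_a$, and
\begin{equation}\label{raised}
X_a\in\CC(q_{H',a'})\subset\{|X-X_a|_{H'}^2\le12h_*\}.
\end{equation}
Maximality gives $(a-b)\cdot(X_a-X_b)\le0$. So $a\mapsto a'$ does not decrease distances in the norm $|\cdot|_{(H'-H)^{-1}}$, and the image of $Y$ has measure at least $|Y|$.

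Let $\lambda\ge3$ satisfy $\lambda^\gamma\ge2^{d+4}$. For $j\ge0$ put
\[
t_j=\lambda^jt_0,\qquad H_j=t_0\diag(\lambda^jI_d,3^jI_2),\qquad\eta_j=(2-2^{-j})\eta_0 .
\]
Let $Z_j$ be the set of $a\in\R^n$ such that $q_{H_j,a}$ is $\eta_j$-admissible and its contact set meets $E_{t_j}$.

\begin{lemma}\label{recursion}
There is $C_1$, depending only on $d$, such that for large $k$ and all $j\ge0$,
\[
|Z_j|\le C_\lambda\delta^p\,9^j\lambda^{-\gamma j}+C_1|Z_{j+1}| .
\]
\end{lemma}

\begin{proof}
Write $t=t_j$ and $H=H_j$. We may assume $E_t\ne\varnothing$, so that $\lambda t\le\tau^{\sigma/p}$.

\emph{Step 1: scales.} Let $B(x_i,r_i)$ be the cover of $E_t$ from Lemma \ref{steep}. For a large constant $\Gamma$, to be chosen in terms of $\lambda$, put
\[
\ell_i=\max\{r_i,\sqrt{h_*/t}\},\qquad\varrho_i=\Gamma(t\ell_i)^{1/3},\qquad h_i=4\ell_i\varrho_i .
\]
We have $\sqrt{t/\tau}\le tr_i\le1$. Since $\sigma<(d+4)/3$ and $t/\tau$ is at most a negative power of $\tau$, we also have $(th_*)^{(d+4)/6}\le(t/\tau)^{\sigma/2}$. Hence
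\begin{equation}\label{sum}
\sum_i(t\ell_i)^{(d+4)/3}\le\sum_i(tr_i)^\sigma\le C\delta^pt^{-\gamma}.
\end{equation}
It follows that, uniformly in $i$ and $j$ as $k\to\infty$,
\begin{equation}\label{scales}
\varrho_i=o(2^{-j}),\qquad h_i\ge4h_*,\qquad th_i=4\Gamma^{-3}\varrho_i^4 .
\end{equation}

\emph{Step 2: two convex functions.} Write $q_b=q_{2H,b}$ and $\eta'=(\eta_j+\eta_{j+1})/2$. Let $Z$ be the image of $Z_j$ when the opening is raised from $H$ to $2H$, with $E=E_t$. Then $|Z_j|\le|Z|$. Each $a\in Z$ comes with a point $X_a\in\CC(q_a)\cap E_t$ such that $|X_a|+|\nabla q_a(X_a)|\le\eta_j$. By \eqref{raised} and \eqref{scales}, $q_a$ is $\eta'$-admissible.

Let $Y$ be the set of $b$ such that $q_b$ is $\eta'$-admissible and $\CC(q_b)$ meets $E_{\lambda t}$. Raising the opening from $2H$ to $H_{j+1}$ maps $Y$ into $Z_{j+1}$, again by \eqref{raised} and \eqref{scales}. So $|Y|\le|Z_{j+1}|$.

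Consider the affine functions $l_X(b)=W(X)-q_b(X)$, of gradient $-X$, and the convex functions
\[
f=\max_{X\in\overline\Omega}l_X,\qquad\tilde f=\frac1{2\tau}\log\int_\Omega e^{2\tau l_X}\,dX\le f .
\]
Then $-\nabla\tilde f(b)$ is the mean of $\mu_{q_b}$, and $D^2_{b_x}\tilde f(b)=2\tau\Cov_{q_b}$. For $a\in Z$ write $l_a=l_{X_a}$. By \eqref{raise}, $l_X(a)\le l_a(a)+h_*-\frac12|X-X_a|_H^2$ for all $X$. Thus
\begin{equation}\label{upper}
0\le f(b)-l_a(b)\le h_*+\tfrac12|b-a|^2_{H^{-1}} .
\end{equation}

Assign to $a\in Z$ the first index $i$ with $x_a\in B(x_i,r_i)$, and write $\ell,\varrho,h$ for $\ell_i,\varrho_i,h_i$. Define the convex body
\[
\Sigma_a=\{b:\ f(b)-l_a(b)\le h,\ |b-a|\le\varrho\}.
\]
By \eqref{scales} and \eqref{upper}, it contains the ellipsoid $\{|b-a|^2_{H^{-1}}\le h\}$. Call $a$ \emph{long} if $a+e\in\Sigma_a$ for some $e\in\R^d\times\{0\}$ with $|e|=\varrho$, and \emph{short} otherwise.

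\emph{Step 3: short points.} Let $S$ be the set of short points of $Z\setminus Y$ with a given index $i$ and given last two coordinates. For $a,a'\in S$, the inequalities $f(a')\le l_{a'}(a')+h_*$ and $l_{a'}(a)\le l_a(a)+h_*$ give
\[
f(a')-l_a(a')\le2h_*+2\ell|a'-a| .
\]
If $|a'-a|\ge\varrho$, convexity gives $f-l_a\le2h_*+2\ell\varrho\le h$ at the point of $[a,a']$ at distance $\varrho$ from $a$. Then $a$ would be long. So $S$ has diameter at most $\varrho$.

On this $d$-dimensional slice, consider the injective map
\[
b_x\longmapsto(\ell/\varrho)\,b_x+\nabla_{b_x}\tilde f(b).
\]
By \eqref{tail} and \eqref{raised}, $|\nabla_{b_x}\tilde f+x_i|\le C\ell$ on $S$. So the image of $S$ lies in a ball of radius $C\ell$. By Lemma \ref{uncertainty}(b), applied at level $\lambda t$, the Jacobian on $S$ is at least $c_\lambda t^{-2}(\ell/\varrho)^{d-2}$. The $d$-dimensional measure of $S$ is therefore at most
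\[
C_\lambda(t\ell)^2\varrho^{d-2}=C_\lambda\Gamma^{d-2}(t\ell)^{(d+4)/3}.
\]
The last two coordinates of $a=\nabla q_a(X_a)-2HX_a$ are $O(3^j)$. By \eqref{sum}, the short points outside $Y$ have measure at most $C_{\lambda,\Gamma}9^j\delta^pt^{-\gamma}$.

\emph{Step 4: near a long point, many slopes lie in $Y$.} By John's theorem there is an ellipsoid $\mathcal E_a$ with $\mathcal E_a\subset\Sigma_a\subset n\mathcal E_a$, dilations being taken about its centre. Call $\frac12\mathcal E_a$ the \emph{core} of $\Sigma_a$. The two inclusions imply the following fact.
\begin{itemize}
\item[($*$)] An affine function that is at most $h'$ on $\Sigma_a$, and at least $-h'$ at some point of the core, has modulus at most $C(d)h'$ on $\Sigma_a$.
\end{itemize}
Let $b$ be in the core and $X\in\CC(q_b)$. Apply ($*$) to $l_X-l_a$, and use the ellipsoid found in Step 2. This gives $|X-X_a|_H\le C\sqrt h$, whence
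\begin{equation}\label{near}
|X-X_a|+|H(X-X_a)|\le C\sqrt{th}\le C\varrho^2 .
\end{equation}
In particular $q_b$ is $\eta'$-admissible.

Now let $a$ be long, with associated vector $e$. We claim that at least half of the core lies in $Y$. If $b$ is in the core but not in $Y$, each $X\in\CC(q_b)$ lies outside $E_{\lambda t}$. So $|A(x)-A(x_a)|\le C_\lambda\varrho^2$ by \eqref{near}, and
\[
A(x)\nabla_x(\phi+q_b)(X)\cdot e=\mathcal L(b)+O_\lambda(\varrho^3),\qquad
\mathcal L(b):=A(x_a)\big(\nabla_x\phi(X_a)+2tx_a+b_x\big)\cdot e .
\]
The affine function $\mathcal L$ increases by at least $\varrho^2/2$ from $a$ to $a+e$. Hence $|\mathcal L|\ge c\varrho^2$ on three quarters of the core.

By \eqref{mean}, $\tilde f\ge l_a-h_*$ on $\Sigma_a$, so $|\tilde f-l_a|\le h$ there. Map $\mathcal E_a$ affinely to the unit ball, so that $e$ has length at most $2n$, and integrate by parts against a cutoff. This shows that the nonnegative function $D^2\tilde f(e,e)$ has mean at most $Ch$ on the core. It is therefore at most $4Ch$ on three quarters of the core.

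At a point $b\notin Y$ with both properties, \eqref{covariance} gives
\[
\varrho^4\le C_\lambda th=4C_\lambda\Gamma^{-3}\varrho^4 .
\]
We fix $\Gamma$ so large that this is impossible. The claim follows.

\emph{Step 5: covering the long points.} We use an engulfing argument, as for sections of solutions of the Monge--Amp\`ere equation \cite{CG}. Going through the finitely many heights $h_i$ in decreasing order, choose a maximal family of long points with disjoint cores. The core of any long point $a'$ then meets the core of a chosen point $a$, whose height $h$ is at least that of $a'$.

Applying ($*$) on $\Sigma_{a'}$ to $l_a-l_{a'}$ gives $f(a')-l_a(a')\le C(d)h$. Also $|a'-a|\le2\varrho$ and $f(a)-l_a(a)\le h/4$. By convexity, $a'\in a+C(d)(\Sigma_a-a)$. The measure of the set of long points is thus at most $C(d)$ times the total volume of the chosen cores. By Step 4, that volume is at most $2|Y|$. Together with Steps 2 and 3, this proves the lemma.
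\end{proof}

\begin{proof}[Proof of Proposition \ref{contact}]
Choose $\lambda$ so that also $\lambda^\gamma\ge18C_1$. For each large $k$, $Z_j$ is empty for large $j$ by Lemma \ref{steep}. Iterating Lemma \ref{recursion} gives $|Z_0|\le C\delta^p\to0$. But $Z_0\supset B(a_0)$ by Lemma \ref{uncertainty}(a).
\end{proof}

\subsection{A maximum principle}

We now dispose of the exceptional case in Proposition \ref{contact} and return to real $s$.

\begin{proposition}\label{maximum}
Let $\psi$ be a logarithmic limit near $\overline G$, where $G\subset\R^{d+1}$ is bounded and open. For $P\notin\overline G$ and $\alpha>0$, the function $\psi-\alpha\log|\cdot-P|$ attains its maximum over $\overline G$ on $\partial G$.
\end{proposition}

\begin{proof}
Suppose not, and put $r=|\cdot-P|$. The Hessian of $F(\log r)$ has trace $r^{-2}F''(\log r)$ on any plane containing the radial direction. So for small $\eta>0$, the function $\phi=\alpha\log r-\eta\log^2r$ is pseudoconcave, and $\psi-\phi$ has a finite maximum at some $Y_0\in G$. We make this maximum strict by a small quadratic change of $\phi$.

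All the functions $\partial_s^jw_k$ solve the same equation. Iterating the interior gradient estimate gives $|\partial_s^jw_k|\le C^jj!\sup|w_k|$ near $Y_0$. Thus the $w_k$ extend holomorphically in $z$ to a fixed neighbourhood of $(Y_0,0)$ in $\R^n$, where $\psi_k$ remains bounded above. By the two-constants theorem on half-discs, the new logarithmic limit agrees with $\psi$ on $\{s'=0\}$. We still call it $\psi$.

Fix a small closed ball about $(Y_0,0)$, and add a large multiple of $s'^2$ to $\phi$. This preserves pseudoconcavity, and the maximum of $\psi-\phi$ on the ball is now larger than on its boundary. The same is true, for large $\Gamma$, of $\hat\psi-\phi$, where
\[
\hat\psi(X)=\max_{X'}\big(\psi(X')-\Gamma|X-X'|^2\big)
\]
and $X'$ ranges over the ball. If $X$ nearly maximises $\hat\psi-\phi$, then $X$ and the corresponding $X'$ are interior points.

The function $\hat\psi$ is semiconvex. By Alexandrov's theorem and Jensen's lemma \cite[Appendix]{CIL}, there is a set $S$ of positive measure at each point of which $\hat\psi$ is twice differentiable and $\hat\psi-\phi-a\cdot X$ is maximal for some small $a$. On $S$, the $2$-jet of $\hat\psi$ is pseudoconcave. After an arbitrarily small increase of its Hessian, this jet touches $\psi$ strictly from above at $X'$, up to a constant. Proposition \ref{contact} and the subharmonicity of $\psi_k$ in $z$ therefore give
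\begin{equation}\label{cone}
|\nabla_x\hat\psi|^2=(\partial_{s'}\hat\psi)^2,\qquad\partial_s^2\hat\psi+\partial_{s'}^2\hat\psi\ge0\qquad\text{on }S .
\end{equation}

If $\nabla_x\hat\psi\ne0$ at a density point of $S$, let $e=\nabla_x\hat\psi/|\nabla_x\hat\psi|$ there. Differentiating the first identity shows that $D^2\hat\psi$ annihilates one of $e\pm\partial_{s'}$. Hence $\partial_e^2\hat\psi=\partial_{s'}^2\hat\psi$. Otherwise $\nabla_x\hat\psi$ and $\partial_{s'}\hat\psi$ vanish almost everywhere on $S$, and the same equality holds at a density point for any unit $e\in\R^d$.

In both cases the plane spanned by $e$ and $\partial_s$ contains $\nabla_{x,s}\hat\psi$. By \eqref{cone}, the trace of $D^2\hat\psi$ on this plane is nonnegative. This contradicts pseudoconcavity.
\end{proof}

Let $\BB(x,r)$ be the ball of $\R^{d+1}$ with centre $(x,0)$ and radius $r$.

\begin{lemma}\label{lelong}
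Let $\psi\le1$ be a logarithmic limit on $\BB(0,10)$, and let $m(x,r)$ be its maximum on $\overline{\BB(x,r)}$. Assume $m(0,1)\ge0$. For $|x|<1$, the function $m(x,r)$ is finite and convex in $\log r$ for $0<r\le9$. The limit $\vartheta(x)$ of its slope as $r\to0$ vanishes for almost every such $x$.
\end{lemma}

\begin{proof}
Convexity follows from Proposition \ref{maximum} on annuli. Since $m(x,2)\ge0$ and $m(x,9)\le1$, the function is finite and its slope is at most $1$ for $r\le2$.

Suppose that $x_0$ is a density point of $\{\vartheta\ge\vartheta_0\}$, where $\vartheta_0>0$. As $r\to0$, every $x\in B(x_0,4r)$ is within $o(r)$ of this set. Convexity about a nearby point of the set gives
\[
\psi(x,0)\le m(x_0,6r)-T_r\quad\text{on }B(x_0,4r),\qquad T_r\to\infty .
\]
Let $P=(x_0,-r)$. Proposition \ref{maximum} on $\{s>0,\ |\cdot-P|<4r\}$ yields
\[
\psi\le m(x_0,6r)+\frac{T_r}{\log4}\log\frac{|\cdot-P|}{4r}.
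\]
On the upper half of $\overline{\BB(x_0,r)}$ the right side is at most $m(x_0,6r)-T_r/2$. The lower half is treated in the same way. So $T_r/2\le m(x_0,6r)-m(x_0,r)\le\log6$, a contradiction.
\end{proof}

\subsection{Propagation of smallness}

For a cube $Q\subset\R^d$ with centre $x_Q$ and diameter $r_Q$, put
\[
S(Q)=\sup_{\BB(x_Q,r_Q)}|w|,\qquad S^*(Q)=\sup_{\BB(x_Q,10r_Q)}|w|,\qquad N(Q)=1+\log\frac{S^*(Q)}{S(Q)} .
\]

\begin{proposition}\label{smallness}
There are $\delta_0,C>0$, depending only on $d$ and $p$, with the following property. Let $[A]_{B(x_Q,10r_Q)}\le\delta_0$, and let $w$ be a bounded solution of $L_Aw=0$ in $\BB(x_Q,10r_Q)$ that is even in $s$. If $E\subset Q$ and $|E|\ge\eps|Q|$, then
\[
S(Q)\le\Big(\sup_E|w(\cdot,0)|\Big)^\alpha\big(eS^*(Q)\big)^{1-\alpha},\qquad\alpha=\frac\eps{\eps+C}.
\]
\end{proposition}

\begin{proof}
We may assume $S(Q)>0$. Write $u=w(\cdot,0)$. We claim that there are $\delta_0$ and $J_0$ for which the following holds. For some integer $J\in[2,J_0]$, the subdivision of $Q$ into $J^d$ equal cubes has a subfamily $\mathcal F$ such that
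\begin{enumerate}
\item[(i)] $\sum_{Q'\in\mathcal F}|Q'|N(Q')\le\frac12|Q|N(Q)$;
\item[(ii)] $S(Q')\ge e^{-J_0N(Q)}S(Q)$ for $Q'\in\mathcal F$;
\item[(iii)] $|u|\ge e^{-J_0N(Q)}S(Q)$ on the other cubes.
\end{enumerate}
Otherwise there are counterexamples $(A_k,w_k)$ with $\delta_0=1/k$ and $J_0=k$. Normalise them by $x_Q=0$, $r_Q=1$ and $S_k(Q)=1$.

Suppose first that $N_k(Q)$ is bounded along a subsequence. Then a further subsequence of $w_k$ converges locally uniformly to a nonzero harmonic function, even in $s$. By Cauchy uniqueness, its trace on $s=0$ is a nonzero analytic function, whose zero set has measure zero. Let $\mathcal F$ consist of the closed subcubes meeting this zero set. For the limit function, $N(Q')$ is bounded independently of $J$ by the doubling property of harmonic functions. So (i)--(iii) hold for a large fixed $J$ and large $k$, a contradiction.

Suppose next that $\tau_k=N_k(Q)\to\infty$. By compactness of $\Gamma$-convergence \cite[Theorem 8.5]{DM}, we may pass to a subsequence whose logarithmic limit $\psi$ has the following property: for every $X$ there are $X_k\to X$ with $\psi_k(X_k)\to\psi(X)$. Lemma \ref{lelong} applies to $\psi$. For fixed $J$ and $x\in Q'$,
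\[
\liminf_k\frac{\log S_k(Q')}{\tau_k}\ge m\big(x,\tfrac1{4J}\big)>-\infty,\qquad
\limsup_k\frac{N_k(Q')}{\tau_k}\le m\big(x,\tfrac{11}J\big)-m\big(x,\tfrac1{4J}\big).
\]
For $J\ge6$ the last difference is at most $\log44$, and it tends to zero almost everywhere as $J\to\infty$. By dominated convergence, (i) and (ii) hold for a large fixed $J$ and large $k$, with $\mathcal F$ the family of all subcubes. This proves the claim.

The hypotheses pass to subcubes, so we can iterate inside the cubes of $\mathcal F$. By (i), the $j$th generation $\mathcal F_j$ satisfies $\sum_{\mathcal F_j}|Q'|N(Q')\le2^{-j}|Q|N(Q)$. Since $N\ge1$, almost every $x$ belongs to finitely many generations. For such $x$, (ii) and (iii) give
\[
0\le\log\frac{S(Q)}{|u(x)|}\le J_0\sum_{j\ge0}\sum_{Q'\in\mathcal F_j}N(Q')\mathbf 1_{Q'}(x).
\]
Integrating over $E$, we get $\log(S(Q)/\sup_E|u|)\le2J_0N(Q)/\eps$. This is the required estimate with $C=2J_0$.
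\end{proof}

\section{Proof of the main theorems}\label{proofs}

Fix $\delta_0$-covers of radius $r_0$ from Proposition \ref{covers}, decreasing $\delta_0$ so that Lemma \ref{count} applies. Let $Q$ be the cube centred at $0$ with diameter $r_0/10$. Fix $r=c(d)r_0$ with $B(4r)\subset Q$.

If $w$ is harmonic on $M\times\R$, the interior estimate in a cover, Lemma \ref{count} and \eqref{doubling} give
\begin{equation}\label{sup}
w^*(x)^2:=\sup_{B_x(R+2)\times[-1,1]}|w|^2\le C\fint_{B_x(R+3)}\int_{-2}^2|w|^2 .
\end{equation}

\begin{proposition}\label{global}
Let $\omega$ be an $(R,\eps)$-thick subset of $M\in\CM_p(d,\kappa)$. Let $w$ be harmonic on $M\times\R$ and even in $s$, and put $u=w(\cdot,0)$. Then
\[
\|u\|_{L^2(M)}\le C\|u\|_{L^2(\omega)}^{\beta}\|w\|_{L^2(M\times(-2,2))}^{1-\beta},\qquad\beta=c\eps,
\]
where $c$ and $C$ depend only on $d,p,\kappa,R$.
\end{proposition}

\begin{proof}
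Fix $x\in M$. Let $y\in B_x(R)$, and let $E\subset B_y(r)$ satisfy $\vol E\ge\eps'\vol B_y(r)$. By Lemma \ref{count}, the preimage of $E$ in $Q$ under the cover at $y$ has measure at least $c\eps'|Q|$. Proposition \ref{smallness} gives
\begin{equation}\label{chain}
\sup_{B_y(2r)}|u|\le\big(\sup_E|u|\big)^{c\eps'}\big(ew^*(x)\big)^{1-c\eps'} .
\end{equation}

By thickness and Chebyshev's inequality, we have $|u|^2\le\frac2\eps\fint_{B_x(R)}\mathbf 1_\omega|u|^2$ on a subset of $B_x(R)$ of relative volume at least $\eps/2$. By \eqref{doubling}, this subset has relative volume at least $c\eps$ in some $B_y(r)$ with $y\in B_x(R)$. Apply \eqref{chain} there. Then apply it with $\eps'=1$ to a bounded number of successive balls along a minimising geodesic from $y$ to $x$. Since $\eps^{-c\eps}$ is bounded, we obtain
\[
|u(x)|^2\le C\Big(\fint_{B_x(R)}\mathbf 1_\omega|u|^2\Big)^\beta w^*(x)^{2(1-\beta)} .
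\]
Integrate in $x$, and use H\"older's inequality, \eqref{sup} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $u\in\Ran\Pi_\Lambda$, let $w=\cosh(s\sqrt{-\Delta_g})u$. Its norm in $L^2(M\times(-2,2))$ is at most $2e^{2\Lambda}\|u\|$. Proposition \ref{global} gives $\|u\|\le(Ce^{2\Lambda})^{1/\beta}\|u\|_{L^2(\omega)}$, which is \eqref{spec} with $C_{\rm spec}=C/\eps$.

Conversely, assume \eqref{spec}. Given $x\in M$, let $v$ be the $L^2$-normalisation of $(1-\dist(x,\cdot))_+$. By \eqref{doubling}, $\|\nabla v\|\le C_0$ uniformly in $x$. Fix an even $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-2C_0,2C_0]$, and let $u=\chi(\sqrt{-\Delta_g})v$. Then $\frac12\le\|u\|\le1$.

By finite speed of propagation for the wave equation, the norm of $u$ outside $B_x(R)$ is at most $\int_{|t|\ge R-1}|\hat\chi(t)|\,dt$. By \eqref{sup}, $|u|^2\le C_R/\vol B_x(R)$ on $B_x(R)$. Hence
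\[
c\le\|u\|^2_{L^2(\omega)}\le\Big(\int_{|t|\ge R-1}|\hat\chi|\Big)^2+C_R\frac{\vol(\omega\cap B_x(R))}{\vol B_x(R)},
\]
with $c>0$ independent of $x$ and $R$. Taking $R$ large shows that $\omega$ is thick.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Apply Proposition \ref{global} to $w=\cosh(s\sqrt{-\Delta_g})e^{T\Delta_g}v$. Its norm in $L^2(M\times(-2,2))$ is at most $2e^{1/T}\|v\|$.
\end{proof}

\section{Sharpness of the exponent}\label{examples}

\subsection{Thin necks}

Let $p\le d/2$. Join two copies of a flat torus by a fixed smooth neck scaled by a factor $\ell\to0$. Then $\int|K|^p\le C\ell^{d-2p}$ and $\vol B_x(r)\ge cr^d$ for $r\le1$. So these manifolds lie in one class $\CM_p(d,\kappa)$, and the second torus $\omega$ is uniformly thick.

Points have zero capacity for $d\ge2$. So there are functions $v$ vanishing on $\omega$, with $\|v\|=1$ and $\|\nabla v\|\to0$. Since $\|v-\Pi_1v\|\le\|\nabla v\|$, testing \eqref{spec} on $\Pi_1v$ proves the first case of Theorem \ref{sharp}.

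\subsection{Eigenfunctions with arbitrarily fast decay}

Let $m=d-3$ and $1\le p<2m/3$. We use the mechanism of Pli\'s and Miller \cite{Pl,KMil}, in which two directions of oscillation alternate. It turns out to be enough to put this mechanism in thin neighbourhoods of many three-dimensional tori.

On $M=(\R/2\pi\mathbb Z)^d$ use coordinates $(x_1,x_2,x_3,y)$ with $|x_1|\le\pi$. Fix a smooth positive periodic function $h(x_1)$, equal to $\cos x_1$ for $|x_1|\le1/2$, and put $\psi_0=\log\cos x_1$ on that interval. Let $N$ be arbitrarily large.

\emph{Step 1: the metric and the decay profile.} Choose a smooth $\Psi$ on $[0,4]$ such that $\Psi'<0$ everywhere, $\Psi''>0$ outside $(1,2)$, and
\[
\Psi<\psi_0\ \text{ on }[0,0.25],\qquad\Psi>\psi_0\ \text{ on }[0.4,0.5],\qquad\Psi(2)\le-N .
\]
Take smooth cutoffs with values in $[0,1]$ as follows:
\begin{itemize}
\item $\zeta$ is supported in $[0.6,2.9]$ and equals $1$ on $[1,2]$;
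\item $\tilde\zeta$ is supported in $(0.5,3)$ and equals $1$ on $[0.6,2.9]$;
\item $\chi_0$ vanishes near $0$ and equals $1$ on $[1,\infty)$;
\item $\chi_1$ equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.
\end{itemize}
Choose smooth periodic functions $\beta_2,\beta_3$ with $\min\{\beta_2',\beta_3'\}\le-1$ everywhere.

Let $\varrho$ be small, with $2\pi/\varrho$ an integer. Put $\ell=\varrho^3$ and $r=\dist(y,\varrho\mathbb Z^m)$. For constants $\Gamma_1,\Gamma_2$, define $F$ by $F(0)=0$ and $F'(r)=\Gamma_1(r-m\varrho)\chi_0(r/\ell)$. Set
\begin{gather*}
\psi=\Psi(|x_1|)+\zeta(|x_1|)F(r),\qquad b_i=\Gamma_2\,\ell\,\beta_i(|x_1|/\ell)\,\tilde\zeta(|x_1|)\,\chi_1(r/\ell),\\
g=dx_1^2+h^2e^{2b_2}dx_2^2+e^{2b_3}dx_3^2+dy^2 .
\end{gather*}
Both $\Psi$ and $F$ are nonincreasing. Hence, at each point with $|x_1|\ge1/4$, $\psi$ is touched from below by a smooth branch, obtained by fixing a nearest lattice point and the sign of $x_1$. We claim that this branch has $\nabla\psi\ne0$ and admits a vector $\xi$ with
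\begin{equation}\label{bracket}
\xi\perp\nabla\psi,\qquad|\xi|^2=1+|\nabla\psi|^2,\qquad\nabla^2\psi(\nabla\psi,\nabla\psi)+\nabla^2\psi(\xi,\xi)>0 .
\end{equation}

Take $x_1>0$, the other side being similar. In the $(x_1,y)$ directions the Hessian is the Euclidean one. Suppose $r\ge\ell$ or $x_1\notin\supp\zeta$. Choose $\xi$ in the plane of $\partial_1$ and $\partial_r$, using any $y$-direction if $r=0$. The last expression in \eqref{bracket} is then
\[
\Psi''\Psi'^2+\Gamma_1\zeta(1+\Psi'^2)+O(\varrho),
\]
which is positive for $\Gamma_1$ large and $\varrho$ small.

In the remaining case, $F'^2F''=O(\varrho^3/\ell)=O(1)$. So $\nabla^2\psi(\nabla\psi,\nabla\psi)$ is bounded independently of $\varrho$ and $\Gamma_2$. Choose $i$ with $\beta_i'(x_1/\ell)\le-1$. For the unit vector $e_i$ along $\partial_i$,
\[
\nabla^2\psi(e_i,e_i)=\nabla\psi\cdot\nabla b_i+O(1)\ge c\Gamma_2-C .
\]
So $\xi$ parallel to $e_i$ works for $\Gamma_2$ large. This proves \eqref{bracket}.

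The functions $b_i$ are $O(\ell)$. They change the curvature by $O(1/\ell)$ on a set of volume $O((\ell/\varrho)^m)$, which contributes $O(\ell^{2m/3-p})=o(1)$ to $\int|K|^p$. We fix $\varrho$ so small that $g$, and all metrics sufficiently close to it in $C^2$, lie in $\CM_p(d,\kappa)$ with $\kappa$ independent of $N$. The set $\omega=\{|x_1|>2\}$ is thick with parameters independent of $N$.

\emph{Step 2: an approximate eigenfunction.} Let $\tau^2=k(k+1)\to\infty$. Constants may now depend on $N$, and $O(\tau^{-\infty})$ includes all derivatives. On $|x_1|\le1/2$, the function $u_0=\cos^k(x_1)\cos(kx_2)$ solves $(\Delta_g+\tau^2)u_0=0$. It satisfies $|u_0|+|\nabla u_0|\ge e^{\tau\psi_0}$.

Condition \eqref{bracket} says that the symbol $\mathsf p$ of $e^{-\tau\psi}(-\tau^{-2}\Delta_g-1)e^{\tau\psi}$ vanishes at $(X,\xi)$, with $\{\operatorname{Re}\mathsf p,\operatorname{Im}\mathsf p\}<0$. H\"ormander's complex WKB construction (\cite[Chapter VI]{Hor}, \cite{DSZ}) then gives $v=ae^{i\tau\varphi}$, supported in a prescribed small ball about $X$, such that $a$ is bounded in $C^\infty$ and
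\begin{gather*}
a(X)=1,\qquad\varphi(X)=0,\qquad\nabla\varphi(X)=\xi,\qquad\operatorname{Im}\varphi\ge2c\dist(\cdot,X)^2,\\
e^{-\tau\psi}(\Delta_g+\tau^2)(e^{\tau\psi}v)=O(\tau^{-\infty})e^{-c\tau\dist(\cdot,X)^2}.
\end{gather*}
The construction is locally uniform in the data, and $\psi$ here means the smooth branch at $X$.

Since \eqref{bracket} is an open condition on the sphere of possible $\xi$, we can use $d-1$ uniformly independent vectors $\xi_1,\dots,\xi_{d-1}$. We can also apply the construction to $(1+\tau^{-1/2})\psi$, as the Gaussian absorbs the factor $e^{\sqrt\tau(\psi-\psi(X))}$. Taking real and imaginary parts, we get $d+1$ bounded real quasimodes whose $1$-jets at $X$ are
\[
(1,O(1)),\qquad(1,\sqrt\tau\,\nabla\psi+O(1)),\qquad(0,\tau\xi_i+O(1))\quad(1\le i<d).
\]
The matrix of these jets has a bounded inverse, and this persists within distance $\tau^{-3}$ of $X$.

Do this at each point of a $\tau^{-3}$-net of $\{|x_1|\ge1/4\}$. Call the resulting functions $v_j$ and the corresponding branches $\psi_j$. Let $\chi(x_1)$ be a cutoff supported in $(-1/2,1/2)$ and equal to $1$ on $[-0.4,0.4]$. With independent $\gamma_j$ uniformly distributed in $[-1,1]$, set
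\[
u=\chi u_0+\sum_{j\ge1}\gamma_je^{\tau\psi_j}v_j .
\]
Let $\bar\psi=\max\{\psi,\psi_0\}$ for $|x_1|\le1/2$, and $\bar\psi=\psi$ elsewhere. Each derivative of $u$ is bounded by $\tau^Ce^{\tau\bar\psi}$, and $(\Delta_g+\tau^2)u=O(\tau^{-\infty})e^{\tau\bar\psi}$. We claim that, for some choice of the $\gamma_j$,
\begin{equation}\label{jet}
|u|+|\nabla u|\ge\tau^{-C}e^{\tau\bar\psi}\qquad\text{on }M .
\end{equation}

Where $|x_1|\le1/2$ and $e^{\tau(\psi_0-\psi)}$ exceeds a large power of $\tau$, the term $u_0$ dominates. At any other point, the $(d+1)$-vector $e^{-\tau\bar\psi}(u,\nabla u)$ has norm less than $2\eta$ with probability at most $\tau^C\eta^{d+1}$. Its norm is $\tau^C$-Lipschitz in the point. A union bound over a net of $(\tau^C/\eta)^d$ points, with $\eta$ a large negative power of $\tau$, proves \eqref{jet}.

\emph{Step 3: correcting the metric.} Put $b=(\Delta_gu+\tau^2u)/(u^2+|\nabla u|^2)$. By \eqref{jet}, both $bu$ and $b\nabla u$ are $O(\tau^{-\infty})$. A direct computation gives
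\[
\operatorname{div}\big((1-bu)\nabla u\big)+\tau^2u=\big(bu-\operatorname{div}(b\nabla u)\big)u .
\]
So $U=(1-bu)^{1/2}u$ solves $\Delta_gU+(\tau^2+V)U=0$, with $V$ real and $V=O(\tau^{-\infty})$. Constant sub- and supersolutions, together with elliptic regularity, give a solution $\mu=1+O(\tau^{-\infty})$ of
\[
-\Delta_g\mu+\tau^2\mu^{\frac{d+2}{d-2}}=(\tau^2+V)\mu .
\]
Then $U/\mu$ is an eigenfunction with eigenvalue $\tau^2$ for the metric $g_\tau=\mu^{4/(d-2)}g$, and $g_\tau\to g$ in $C^\infty$.

The norm of $U/\mu$ in $L^2(M)$ is at least $\tau^{-C}$. Its norm in $L^2(\omega)$ is at most $\tau^Ce^{-N\tau}$, because $\bar\psi\le-N$ on $\omega$. For large $k$, the constant in \eqref{spec} for $(M,g_\tau,\omega)$ is therefore at least $N/2$. As $N$ was arbitrary, this completes the proof of Theorem \ref{sharp}. \qed

\end{document}
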